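\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{customthm}{Theorem}
\renewcommand{\thecustomthm}{\Alph{customthm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\eng}[3]{[#1,{}_{#2}\,#3]}

\begin{document}

\title{Right Engel subgroups and a variant on Baer's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $G$ a finite group, $g\in G$ and $n\ge 1$, let $R$ be the subgroup generated by the commutators $[g,x,\dots,x]$ in which $x\in G$ appears $n$ times. We prove that the nonsoluble length of $\gen{g^G}$ exceeds that of $R$ by at most $1$, and that its generalized Fitting height exceeds that of $R$ by at most $5$. This removes the dependence on the order of $g$ from the bounds of Khukhro, Shumyatsky and Traustason. When $n$ is sufficiently divisible, and for right Engel sinks, we obtain the best possible constants.
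\end{abstract}

\maketitle

\section{Introduction}

For elements $x$ and $y$ of a group $G$, put $\eng{x}{1}{y}=[x,y]=x^{-1}y^{-1}xy$ and $\eng{x}{n+1}{y}=[\eng{x}{n}{y},y]$. The \emph{left} and \emph{right Engel subgroups} of $g\in G$ are
\[
E_n(G,g)=\gen{\eng{x}{n}{g}\mid x\in G}\quad\text{and}\quad R_n(G,g)=\gen{\eng{g}{n}{x}\mid x\in G}.
\]
Baer's Theorem \cite{Baer}, the forerunner of the Baer--Suzuki Theorem, places an element $g$ of a finite group in $F(G)$ whenever one of these subgroups is trivial. One therefore expects that, if an Engel subgroup of $g$ is short, then so is the normal closure of $g$. Length is measured here by the generalized Fitting height $h^*$ and the nonsoluble length $\lambda$, whose definitions are recalled in Section~\ref{sec:prelim}.

For left Engel subgroups the picture is complete. Khukhro and Shumyatsky \cite{KS17} bounded $h^*(\gen{g^G})$ and $\lambda(\gen{g^G})$ in terms of the corresponding length of $E_n(G,g)$ and the number $m$ of prime factors of $|g|$, counted with multiplicity. They conjectured that $m$ is not needed, and Guralnick and Tracey \cite{GT} proved this. Right Engel subgroups were studied by Khukhro, Shumyatsky and Traustason \cite{KST}. They showed that, if $G$ is soluble and $R_n(G,g)$ has Fitting height $k$, then $g\in F_{k+1}(G)$. For arbitrary finite groups their bounds on both lengths again depend on $m$. Whether $m$ can be removed on the right was left open and, as far as we know, has remained so. Our main result shows that it can, and that the error is additive.

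\begin{customthm}\label{thm:A}
Suppose that $G$ is a finite group, $g\in G$ and $n\ge 1$. Set $R=R_n(G,g)$ and $N=\gen{g^G}$. Then
\[
\lambda(N)\le \lambda(R)+1\quad\text{and}\quad h^*(N)\le h^*(R)+5 .
\]
\end{customthm}

As $R\le N$, the number $\lambda(N)$ is thus one of $\lambda(R)$ and $\lambda(R)+1$. If $g$ is a transposition in $G=\Sym(4)$, then $R=\Alt(4)$ and $h^*(N)=h^*(R)+1$. So the constants in Theorem~\ref{thm:A} cannot be made smaller than $0$ and $1$.

There is a basic difference between the two sides. The set of left values $\eng{x}{n}{g}$ is closed under commutation with $g$, and this is what allows it to be iterated. In a right value the repeated element changes with $x$, and there is no evident relation between $R_n(G,g)$ and $R_{n+1}(G,g)$. For suitable $n$, however, the theorem of Guralnick and Tracey can be transferred from the left to the right. Recall that the \emph{minimal right Engel sink} of $g$ is the set of elements which, for some $x\in G$, are equal to $\eng{g}{n}{x}$ for infinitely many $n$. The minimal left Engel sink is defined in the same way.

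\begin{customthm}\label{thm:B}
Suppose that $G$ is a finite group, $g\in G$ and $S$ is the smallest subnormal subgroup of $G$ which contains $g$. Assume that either
\begin{enumerate}[\rm(i)]
\item $R=R_n(G,g)$, where $n$ is divisible by $|G|!$ or $G$ is soluble; or
\item $R$ is generated by the minimal right Engel sink of $g$.
\end{enumerate}
Then $S'\le R$. Furthermore, $\lambda(\gen{g^G})=\lambda(R)$ and $h^*(\gen{g^G})\le h^*(R)+1$.
\end{customthm}

The last inequality for soluble groups is the theorem from \cite{KST} quoted above. We do not know whether the conclusion of Theorem~\ref{thm:B} holds for every $n$ and every $G$. Proposition~\ref{prop:reduction} reduces this question to almost simple groups.

We record two consequences. The first needs bounds which do not involve $|g|$. For a profinite group, we take $h^*$ and $\lambda$ to be the suprema of their values on the finite continuous quotients.

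\begin{Cor}\label{cor:profinite}
Suppose that $G$ is a profinite group, $g\in G$ and $n\ge1$. Then the inequalities of Theorem~\ref{thm:A} hold for the closures of $R_n(G,g)$ and $\gen{g^G}$.
\end{Cor}

The second gives right-handed versions of the main theorems on left Engel sinks in \cite{GT} and \cite{KS18}. A group has rank at most $r$ if each of its subgroups is generated by $r$ elements.

\begin{Cor}\label{cor:sinks}
Suppose that $G$ is a finite group.
\begin{enumerate}[\rm(i)]
\item If $\alpha\in\Aut(G)$ and $[G,\alpha]=G$, then the minimal right Engel sink of $\alpha$ in $G\gen{\alpha}$ generates $G$.
\item If every minimal right Engel sink in $G$ generates a subgroup of rank at most $r$, then the rank of the nilpotent residual of $G$ is bounded in terms of $r$.
\end{enumerate}
\end{Cor}

Our method comes from the work of Parker and Saunders \cite{PS} on normal subsets whose square consists of $p$-elements. In their minimal counterexample, a minimal normal subgroup with several simple factors is excluded by a calculation in a wreath product \cite[Lemma 2.1]{PS}, which they credit to their referee. They evaluate their word on an element supported on two consecutive factors, and it reduces to a commutator in a single simple group. The same substitution turns a right Engel value of $g$ into an arbitrary Engel value in one simple factor. The outcome does not depend on the automorphism which a power of $g$ induces on that factor, and this is why the order of $g$ disappears.

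The paper is arranged as follows. Section~\ref{sec:prelim} contains the wreath product calculation and the other background. In Section~\ref{sec:sol} we introduce the largest subgroup $P$ which is generated by $g$ and its own right Engel values, and show that $P$ is subnormal in its product with any soluble normal subgroup. In Section~\ref{sec:reduction} we show that $P$ contains each component which it moves. These two properties are converted into bounds on the lengths in Section~\ref{sec:lengths}. Section~\ref{sec:periodic} treats sufficiently divisible $n$, and Section~\ref{sec:proofs} completes the proofs of the results stated above. Our arguments call on the classification of finite simple groups only through the structure of their outer automorphism groups.

\section{Preliminary results}\label{sec:prelim}

From here on all groups are finite, except in the proof of Corollary~\ref{cor:profinite}. We write $E(G)$ for the layer of $G$ and $G^{(d)}$ for the terms of the derived series.

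The \emph{nonsoluble length} $\lambda(G)$ is the least number of nonsoluble factors in a normal series of $G$ whose factors are soluble or direct products of non-abelian simple groups. It does not increase on passing to subgroups or quotients, and it is subadditive on extensions.

A group $H$ is \emph{quasinilpotent} if $H=F^*(H)$. Set $F_0^*(G)=1$ and $F^*_{j+1}(G)/F^*_j(G)=F^*(G/F_j^*(G))$. The \emph{generalized Fitting height} $h^*(G)$ is the least $j$ with $F^*_j(G)=G$. Set $G^{[0]}=G$, and let $G^{[j+1]}$ be the smallest normal subgroup of $G^{[j]}$ with quasinilpotent quotient. This series is preserved by epimorphisms, and $h^*(G)$ is the least $j$ with $G^{[j]}=1$. The height $h^*$ does not increase on passing to subnormal subgroups or quotients, and the height of a subdirect product is the largest height of a factor. For both $\lambda$ and $h^*$, a subnormal subgroup has the same length as its normal closure. These facts are standard consequences of the theory in \cite[X.13]{HB}; see also \cite{KS17}.

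In a quasinilpotent group $H$, every normal $q$-subgroup is centralized by $O^q(H)$. Also every component is normal, and $H$ induces inner automorphisms on it.

If $T$ is a non-abelian simple group, then $\Out(T)$ is soluble of derived length at most $3$ \cite[Theorem 2.5.12 and Chapter 5]{GLS3}. An automorphism of a perfect group is trivial if it is trivial modulo the centre. Hence
\begin{equation}\label{eq:out}
\parbox{0.82\textwidth}{if $X\le G$ normalizes a component $L$ of $G$, then $X'''$ induces inner automorphisms on $L$.}
\end{equation}

We shall use the following theorem twice.

\begin{Thm}[Guralnick and Tracey \cite{GT}]\label{thm:GT}
Suppose that $\alpha\in\Aut(H)$ and $[H,\alpha]=H$. Then $H=\gen{\eng{y}{m}{\alpha}\mid y\in H}$ for every $m\ge 1$.
\end{Thm}

The next lemma is the calculation described in the introduction.

\begin{Lem}\label{lem:wreath}
Suppose that $V=T_1\times\dots\times T_r\le G$, where $r\ge 2$ and the $T_i$ are non-abelian simple groups which are permuted cyclically by $g\in G$. Then $V=\gen{\eng{g}{n}{x}\mid x\in V}$ for every $n\ge1$.
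\end{Lem}

\begin{proof}
Let $W=\gen{\eng{g}{n}{x}\mid x\in V}$. This is a $g$-invariant subgroup of $V$. If $n=1$, then $W=[V,g]$ is non-trivial and normal in $V$, and so $W=V$. Assume that $n\ge 2$. By Zorn's theorem that finite Engel groups are nilpotent, the values $\eng{s}{n-1}{t}$ with $s,t\in T_i$ are not all trivial. They form a normal subset of $T_i$, and so they generate $T_i$.

Suppose that $r\ge 3$ and $T_i^g=T_{i+1}$. Take $x=ab$ with $a\in T_1$ and $b\in T_2$. The projections of $[g,x]=x^{-g}x$ to $T_1$, $T_2$ and $T_3$ are $a$, $a^{-g}b$ and $b^{-g}$, and those of $x$ are $a$, $b$ and $1$. Therefore
\[
\eng{g}{n}{x}=\eng{a^{-g}b}{n-1}{b}\in T_2 .
\]
Here $a^{-g}b$ and $b$ are arbitrary elements of $T_2$. Thus $T_2\le W$ and $W=V$.

Now suppose that $r=2$. Identify $V$ with $T\times T$ so that $(a,b)^g=(b^\alpha,a)$ for some $\alpha\in\Aut(T)$. For $x=(u,v)$ we have
\[
\eng{g}{n}{x}=\bigl(\eng{v^{-\alpha}u}{n-1}{u},\ \eng{u^{-1}v}{n-1}{v}\bigr).
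\]
So $W$ projects onto the second factor and, being $g$-invariant, onto the first. Assume that $W\ne V$. Then $W=\{(c^\beta,c)\mid c\in T\}$ for some $\beta\in\Aut(T)$, and $g$-invariance gives $\alpha=\beta^2$. Put $e=(-2)^{n-1}$. If $u$ inverts $y$, then $[y,u]=y^{-2}$. Hence, for all involutions $u,v\in T$,
\begin{equation}\label{eq:diag}
(v^\alpha u)^e=((uv)^e)^\beta .
\end{equation}

For an involution $u\in T$, let $I(u)$ be the set of elements of odd order in $T$ which are inverted by $u$. When $m$ is large, $\eng{y}{m}{u}=[y,u]^{(-2)^{m-1}}$ lies in $I(u)$ for all $y\in T$. So $\gen{I(u)}=T$ by Theorem~\ref{thm:GT}. Let $d\in I(u)$, and apply \eqref{eq:diag} to the involutions $u$ and $v=ud$. The left hand side is inverted by $u$, and the right hand side generates $\gen{d^\beta}$. Thus $d^\beta\in I(u)$. It follows that $I(u^\beta)=I(u)^\beta=I(u)$, and so $uu^\beta$ centralizes $\gen{I(u)}=T$. Hence $\beta$ fixes every involution of $T$. Since $T$ has even order, $\beta=1$ and $\alpha=1$. But now \eqref{eq:diag} reads $d^{-e}=d^e$ for all $d\in I(u)$, and so $I(u)=\{1\}$. This is a contradiction.
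\end{proof}

We close the section by choosing a normal subgroup which accounts for the bottom layer of the generalized Fitting series. For $Q=O_q(G)$, where $q$ is a prime, define $Q^*$ by $Q^*/C_G(Q)=O_q(G/C_G(Q))$. Then $O_q(G/Q^*)=1$. For $Q=E(G)$, define $Q^*=QC_G(Q)$. This is the set of elements of $G$ which normalize every component and induce an inner automorphism on it.

\begin{Lem}\label{lem:choice}
Suppose that $N\trianglelefteq G$ and $h^*(N)\ge 2$. Then there is a non-trivial subgroup $Q$, equal to $E(G)$ or to $O_q(G)$ for some prime $q$, such that $h^*(NQ^*/Q^*)\ge h^*(N)-1$.
\end{Lem}

\begin{proof}
Let $D$ be the intersection of all the subgroups $Q^*$. Then $F^*(G)\le D$ and $D=E(G)C$, where $C=C_D(E(G))$. For each prime $q$, the group $C$ induces a $q$-group on $O_q(G)$. So $C/C_C(F(G))$ is nilpotent, and $C_C(F(G))=Z(F(G))$ lies in the hypercentre of $C$. Thus $C$ is nilpotent and $D=F^*(G)$. It follows that $N/F^*(N)$ is a subdirect product of the groups $NQ^*/Q^*$, and so one of these has height $h^*(N)-1$. The corresponding $Q$ is non-trivial because $Q^*\ne G$.
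\end{proof}

\section{The structure of $R_n(G,g)$ relative to a soluble normal subgroup}\label{sec:sol}

We now fix $n\ge 1$, a group $G$ and $g\in G$, and we set $R=R_n(G,g)$ and $N=\gen{g^G}$. Notice that $R\le N\cap G'$ and that $C_G(g)$ normalizes $R$. We use bars for images in a quotient $\ov G$, and then $\ov R=R_n(\ov G,\ov g)$.

Call a subgroup $L$ which contains $g$ \emph{full} if $L=R_n(L,g)\gen{g}$. In this case $R_n(L,g)$ is normal in $L$ with cyclic quotient. So $R_n(L,g)=L'$ and $L=\gen{g^L}$.

\begin{Lem}\label{lem:P}
There is a full subgroup $P=P(G)$ which contains every full subgroup of $G$. We have $P'\le R$, and $P(\ov G)=\ov P$ for every quotient $\ov G$ of $G$.
\end{Lem}

\begin{proof}
Set $G_0=G$ and $G_{i+1}=R_n(G_i,g)\gen{g}$. This descending chain stops at a full subgroup $P$, and by induction every full subgroup lies in each $G_i$. The images $\ov{G_i}$ form the corresponding chain for $\ov G$. Finally, $P'=R_n(P,g)\le R$.
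\end{proof}

\begin{Lem}\label{lem:soluble}
If $\Sigma$ is a soluble normal subgroup of $G$, then $P$ is subnormal in $\Sigma P$.
\end{Lem}

\begin{proof}
Let $S$ be the smallest subnormal subgroup of $\Sigma P$ which contains $g$. Then $S=\gen{g^S}$, and $P\le S$ because $P=\gen{g^P}$. So $P(S)=P$ and $S=(S\cap\Sigma)P$. It therefore suffices to prove that, if $G=\gen{g^G}=\Sigma P$, then $G=P$.

Let $G$ be a counterexample of minimal order, and let $V\le\Sigma$ be a minimal normal subgroup of $G$. By minimality and Lemma~\ref{lem:P}, $G=VP$. As $V$ is abelian, $P$ is a maximal subgroup of $G$ and $P\cap V=1$. We have $P\le R\gen{g}$, and $R\gen{g}\neq G$ since $G$ is not full. Hence $R\gen{g}=P$ and $R\cap V=1$.

Suppose that $C_V(g)\ne1$. As $C_V(g)$ normalizes $R$, we obtain $[C_V(g),R]\le R\cap V=1$. So $C_V(g)$ is centralized by $VR\gen{g}=G$, and the minimality of $V$ gives $V\le Z(G)$. Then $P$ is a proper normal subgroup which contains $g$, contrary to $G=\gen{g^G}$.

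Hence $C_V(g)=1$. Pick $1\ne v\in V$. We have $[g,gv]=[v,g]^{-1}$, and $[u,gv]=[u,g]$ for all $u\in V$. Therefore
\[
\eng{g}{n}{gv}=\eng{v}{n}{g}^{-1}.
\]
This is a non-trivial element of $R\cap V$, which is impossible.
\end{proof}

\begin{Lem}\label{lem:coprime}
Suppose that $Q=O_q(G)$, $d\ge 0$ and $b\in P^{(d)}$ has order coprime to $q$. Set $A=[Q,b]$. Then $A=[A,b]$, $A$ is subnormal in $G$ and $A\le P^{(d+1)}$.
\end{Lem}

\begin{proof}
The first assertion is coprime action, and the second holds as $A\le O_q(G)$. Since $b\in P$ and $P$ is subnormal in $QP$ by Lemma~\ref{lem:soluble}, we have $A=[A,b,\dots,b]\le P$. Then $A=[A,b]\le P^{(d)}$, and so $A=[A,b]\le P^{(d+1)}$.
\end{proof}

\section{The reduction to simple groups}\label{sec:reduction}

We keep the notation of Section~\ref{sec:sol}.

\begin{Lem}\label{lem:components}
If $L$ is a component of $G$ which is not normalized by $P$, then $L\le P$.
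\end{Lem}

\begin{proof}
Assume first that $Z(E(G))=1$, and let $U=\gen{L^P}$. Since $P=\gen{g^P}$ acts non-trivially on the set of simple factors of $U$, so does $g$. By Lemma~\ref{lem:wreath}, $R_n(UP,g)$ contains one of these factors. The subgroup $R_n(UP,g)\gen{g}$ also contains $P$, and so it is equal to $UP$. Thus $UP$ is full and $U\le P$.

In general, put $Z=Z(E(G))$. The argument just given applies to the product of the $P$-conjugates of $LZ/Z$ in $G/Z$. With Lemma~\ref{lem:P}, it yields $L\le PZ$. So $LZ=(LZ\cap P)Z$, and $L=(LZ)'=(LZ\cap P)'\le P$.
\end{proof}

The next result is not needed for the main theorems. It locates the only obstacle to extending Theorem~\ref{thm:B} to all $n$.

\begin{Prop}\label{prop:reduction}
Assume that $T\le R_n(T\gen{\alpha},\alpha)$ for every non-abelian simple group $T$ and every $1\ne\alpha\in\Aut(T)$, where $T\gen{\alpha}\le\Aut(T)$. Then, for all $G$ and $g$, the smallest subnormal subgroup $S$ of $G$ containing $g$ satisfies $S'\le R_n(G,g)$.
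\end{Prop}

\begin{proof}
As $S=\gen{g^S}$, it is enough to show that $G=\gen{g^G}$ implies $G=P$. Let $G$ be a minimal counterexample and $V$ a minimal normal subgroup. Then $G=VP$ and $V\not\le P$. If $V$ is abelian, then $P$ is subnormal in $G$ by Lemma~\ref{lem:soluble}, which forces $P=G$. So $V$ is non-abelian. Since $P$ is transitive on the simple factors of $V$, Lemma~\ref{lem:components} shows that $V$ is simple.

Set $H=V\gen{g}$. Then $C_H(V)\le Z(H)$, because $H'=V$. Also $g$ does not centralize $V$, because $G=\gen{g^G}$. By hypothesis $H/C_H(V)$ is full, and so $H=P(H)C_H(V)$. Thus $V=H'=P(H)'\le P$, a contradiction.
\end{proof}

\section{The length parameters}\label{sec:lengths}

The subgroup $P$ need not be subnormal in $G$ as far as our arguments show. We shall see that Lemmas~\ref{lem:soluble} and \ref{lem:components} are an adequate substitute.

\subsection{Nonsoluble length}

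\begin{Prop}\label{prop:lambda}
We have $\lambda(P)\ge\lambda(N)-1$.
\end{Prop}

\begin{proof}
We use induction on $|G|$, and we may assume that $\lambda(N)\ge2$. Factoring out a soluble normal subgroup does not change $\lambda(N)$ or $\lambda(P)$. So, by Lemma~\ref{lem:P}, we may assume that $G$ has no non-trivial soluble normal subgroup.

Let $K$ be the kernel of the action of $G$ on its set of components. By \eqref{eq:out}, $K'''\le E(G)$, and so $\lambda(K)=1$. Hence $\lambda(NK/K)\ge\lambda(N)-1$, and induction gives
\[
\lambda(PK/K)\ge\lambda(N)-2 .
\]
As $\lambda(N)\geq 2$, we have $g\notin K$. Therefore the product $U$ of the components which are not normalized by $P$ is non-trivial, and $U\trianglelefteq P$ by Lemma~\ref{lem:components}. Set $\ov P=P/C_P(U)$. This group has socle $\ov U$ and no non-trivial soluble normal subgroup. The first non-trivial term of a series which realizes $\lambda(\ov P)$ is thus contained in $\ov U$, and so $\lambda(\ov P)\ge\lambda(\ov P/\ov U)+1$. Now $UC_P(U)\le K$, because $P$ normalizes the components outside $U$. Hence $PK/K$ is a quotient of $\ov P/\ov U$, and $\lambda(P)\ge\lambda(PK/K)+1\ge \lambda(N)-1$.
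\end{proof}

\subsection{Generalized Fitting height}

Since $h^*$ can increase on passing to a subgroup, a lower bound for $h^*(P)$ would say nothing about $h^*(R)$. Instead, we construct subnormal subgroups of $G$ which lie both in $P'''$ and far down in $R$. The first lemma starts the construction.

\begin{Lem}\label{lem:start}
Suppose that $q$ is a prime, $O_q(G)=1$, $d\ge0$ and $h^*(N)\ge d+3$. Then $P^{(d)}$ is not a $q$-group.
\end{Lem}

\begin{proof}
We use induction on $d$. Choose $Q$ as in Lemma~\ref{lem:choice} and set $\ov G=G/Q^*$. Then $h^*(\ov N)\ge d+2$.

Suppose that $Q=O_r(G)$ for a prime $r$. Then $r\ne q$. Assume that $d=0$ and that $P$ is a $q$-group. By Lemma~\ref{lem:coprime}, $[Q,g]\le P\cap Q=1$. So $g\in Q^*$ and $\ov N=1$, which is false. If $d\ge1$, then $\ov P^{(d-1)}$ is not an $r$-group, by induction applied to $\ov G$. So there is an $r'$-element $b\in P^{(d-1)}$ with $\ov b\ne1$. By Lemma~\ref{lem:coprime}, $[Q,b]$ is a non-trivial $r$-subgroup of $P^{(d)}$, as required.

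Suppose that $Q=E(G)$. If $g$ moves a component, then $P$ is not soluble by Lemma~\ref{lem:components}, and we are done. Otherwise $N$ normalizes every component, and $\ov N$ is soluble by \eqref{eq:out}. As $\ov P\le\ov N$, Lemma~\ref{lem:soluble} shows that $\ov P$ is subnormal in $\ov G$. Its normal closure is $\ov N$, and so $\ov P$ has Fitting height at least $d+2$. Therefore $\ov P^{(d)}$ is not nilpotent, and in particular $P^{(d)}$ is not a $q$-group.
\end{proof}

\begin{Prop}\label{prop:height}
Suppose that $j\ge0$ and $h^*(N)\ge j+6$. Then $P'''\cap R^{[j]}$ contains a non-trivial subnormal subgroup of $G$.
\end{Prop}

\begin{proof}
We use induction on $j$. Choose $Q$ as in Lemma~\ref{lem:choice} and set $\ov G=G/Q^*$. Then $h^*(\ov N)\ge j+5$.

Assume first that $j=0$. Since $P'''\le R$, we only need a non-trivial subnormal subgroup of $G$ in $P'''$. If $Q=O_q(G)$, then $O_q(\ov G)=1$ and Lemma~\ref{lem:start} provides a $q'$-element $b\in P''$ with $\ov b\ne1$. By Lemma~\ref{lem:coprime}, $[Q,b]$ is a suitable subgroup. If $Q=E(G)$, then $\ov N'''\ne1$, and so $g$ moves some component $L$ by \eqref{eq:out}. By Lemma~\ref{lem:components}, $L\le P$. As $L$ is perfect, $L\le P'''$.

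Now assume that $j\ge1$, and put $Y=R^{[j-1]}$. By induction, $\ov P'''\cap\ov Y$ contains a non-trivial subnormal subgroup $\ov B$ of $\ov G$. We treat the two kinds of $Q$ in turn.

Suppose that $Q=O_q(G)$. Since $O_q(\ov G)=1$, $\ov B$ is not a $q$-group. So there is a $q'$-element $b\in P'''$ with $1\ne\ov b\in\ov Y$. Set $A=[Q,b]$. By Lemma~\ref{lem:coprime}, $A=[A,b]$ is a non-trivial subnormal subgroup of $G$ contained in $P'''$, and hence in $R$. We have $b\in Y(R\cap Q^*)$, and $R\cap Q^*$ induces a $q$-group on $Q$. Thus, modulo $C_R(Q)$, the subgroup $O^q(Y)$ is normal of $q$-power index in $Y(R\cap Q^*)$. As $b$ is a $q'$-element, it acts on $Q$ as some element of $O^q(Y)$. Because $Y\trianglelefteq R$,
\[
A=[A,b]\le[Q\cap R,O^q(Y)]\le Q\cap Y .
\]
Using this, and the fact that $Y/Y^{[1]}$ is quasinilpotent, we obtain
\[
A=[A,b]\le[Q\cap Y,O^q(Y)]\le Y^{[1]}=R^{[j]} .
\]

Finally, suppose that $Q=E(G)$. Choose $b\in P'''$ and $y\in Y$ with $\ov b=\ov y\ne1$. As $b\notin Q^*$, there is a component $L$ of $G$ such that $b$ either moves $L$ or induces a non-inner automorphism on $L$. Since $y\in bQ^*$, the same is true of $y$. By \eqref{eq:out}, $P$ does not normalize $L$. So Lemma~\ref{lem:components} gives $L\le P'''\le R$. Now $L$ is a component of $R$ which is not centralized by the normal subgroup $Y$, and therefore $L$ is a component of $Y$.

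Assume that $L\not\le Y^{[1]}$. Then the image of $L$ is a component of the quasinilpotent group $Y/Y^{[1]}$. So $y$ normalizes this image and induces an inner automorphism on it. Distinct components of $Y$ commute, and so cannot have the same non-trivial image. Hence $y$ normalizes $L$, and it induces an inner automorphism on $L/Z(L)$ and thus on $L$. This contradicts the choice of $L$. Therefore $L\le P'''\cap R^{[j]}$, and the proof is complete.
\end{proof}

\section{Periodic commutators}\label{sec:periodic}

In this section we pass from left Engel values of $g^{-1}$ to right Engel values of $g$. The underlying identity is the one by which Heineken \cite{Heineken} showed that the inverse of a right Engel element is a left Engel element. Define $\psi\colon G\to G$ by
\[
\psi(w)=[w,g^{-1}]=g^wg^{-1}.
\]

\begin{Lem}\label{lem:periodic}
Suppose that $w\in G$, $m\ge1$ and $\psi^m(w)=w$. Set $x=wg^{-1}w^{-1}$. Then $\eng{g}{k}{x}=xg$ for every positive multiple $k$ of $m$. Furthermore, $w$ lies in the subgroup generated by the $\gen{g}$-conjugates of $xg$.
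\end{Lem}

\begin{proof}
The map $\psi$ commutes with conjugation by $g$, and $\psi(yg^{-1})=\psi(y)^{g^{-1}}$ for all $y\in G$. So, for a positive multiple $k$ of $m$,
\[
g^wg^{-1}=\psi(w)=\psi^{k+1}(w)=\psi^k(g^wg^{-1})=\psi^k(g^w)^{g^{-1}} .
\]
That is, $\eng{g^w}{k}{g^{-1}}=g^{-1}g^w$. Conjugating by $w^{-1}$ gives $\eng{g}{k}{x}=xg$.

Set $H=\gen{g,g^w}=\gen{g,\psi(w)}$. Then $H$ contains $\psi^i(w)$ for all $i\ge1$. In particular $w\in H$, and so $w=\psi^m(w)\in H'$. Also
\[
\gen{x,g}=H^{w^{-1}}=H .
\]
The subgroup $D$ generated by the $\gen{g}$-conjugates of $xg$ is normalized by $g$, and $D\gen{g}=H$. Thus $D\trianglelefteq H$ with $H/D$ cyclic, and $w\in H'\le D$.
\end{proof}

\section{The proofs of the main theorems and corollaries}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $P'\le R$ and $P/P'$ is cyclic, Proposition~\ref{prop:lambda} gives
\[
\lambda(R)\ge\lambda(P')=\lambda(P)\ge\lambda(N)-1 .
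\]
Put $k=h^*(R)$, so that $R^{[k]}=1$. Proposition~\ref{prop:height} with $j=k$ shows that $h^*(N)\le k+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first show that $S'\le R$. Suppose that $G$ is soluble and $R=R_n(G,g)$. Then $P$ is subnormal in $G$ by Lemma~\ref{lem:soluble}. So $S\le P$ and $S'\le P'\le R$.

Consider the remaining cases. Since $S=\gen{g^S}$, we have $S=S'\gen{g}$ and $S'=[S,g]=[S',g]$. When $m\ge|G|$, every element of $\psi^m(S')$ is a periodic point of $\psi$, and by Theorem~\ref{thm:GT} these elements generate $S'$. Let $w$ be one of them and let $x=wg^{-1}w^{-1}$. The period of $w$ divides $|G|!$. So, by Lemma~\ref{lem:periodic}, $xg$ lies in $R_n(G,g)$ whenever $|G|!$ divides $n$, and it also lies in the minimal right Engel sink of $g$. In both cases $R$ is $g$-invariant, and the second part of Lemma~\ref{lem:periodic} yields $w\in R$. Hence $S'\le R$.

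Now $S'$ is subnormal in $G$, and therefore in $R$. Its normal closure $M$ in $G$ thus satisfies $h^*(M)=h^*(S')\le h^*(R)$ and $\lambda(M)=\lambda(S')\le\lambda(R)$. In $G/M$ the image of $\gen{g}$ is the image of $S$, and so it is subnormal. Hence $\gen{g^G}/M$ is nilpotent. It follows that $h^*(\gen{g^G})\le h^*(R)+1$ and $\lambda(\gen{g^G})\le\lambda(R)$. The latter is an equality because $R\le\gen{g^G}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profinite}]
Let $R$ and $N$ be the two closed subgroups. For an open normal subgroup $U$ of $G$, we have $RU/U=R_n(G/U,gU)$, and $NU/U$ is the normal closure of $gU$ in $G/U$. Every finite continuous quotient of $N$ is a quotient of some $NU/U$. So the result follows from Theorem~\ref{thm:A} applied to the groups $G/U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sinks}]
For (i), set $H=G\gen{\alpha}$. Then $H=\gen{\alpha^H}$ and $H'=G$. The sink lies in $H'$, and it generates $H'$ by Theorem~\ref{thm:B}.

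For (ii), let $g\in G$ and let $S$ be as in Theorem~\ref{thm:B}. Since $S$ is subnormal and contains $g$, the minimal left Engel sink of $g$ lies in $S'$. By Theorem~\ref{thm:B}, $S'$ has rank at most $r$. So every element of $G$ has a left Engel sink which generates a subgroup of rank at most $r$. The main theorem of \cite{KS18} states that such a finite group has a normal subgroup, of rank bounded in terms of $r$, with nilpotent quotient. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baer}
R.~Baer, Engelsche Elemente Noetherscher Gruppen, \emph{Math. Ann.} \textbf{133} (1957), 256--270.

\bibitem{GLS3}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Mathematical Surveys and Monographs 40, American Mathematical Society, 1998.

\bibitem{GT}
R.~M.~Guralnick and G.~Tracey, On the generalized Fitting height and insoluble length of finite groups, \emph{Bull. Lond. Math. Soc.} \textbf{52} (2020), 924--931.

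\bibitem{Heineken}
H.~Heineken, Eine Bemerkung \"uber engelsche Elemente, \emph{Arch. Math.} \textbf{11} (1960), 321.

\bibitem{HB}
B.~Huppert and N.~Blackburn, \emph{Finite groups III}, Springer, 1982.

\bibitem{KS17}
E.~I.~Khukhro and P.~Shumyatsky, Engel-type subgroups and length parameters of finite groups, \emph{Israel J. Math.} \textbf{222} (2017), 599--629.

\bibitem{KS18}
E.~I.~Khukhro and P.~Shumyatsky, Finite groups with Engel sinks of bounded rank, \emph{Glasg. Math. J.} \textbf{60} (2018), 695--701.

\bibitem{KST}
E.~I.~Khukhro, P.~Shumyatsky and G.~Traustason, Right Engel-type subgroups and length parameters of finite groups, \emph{J. Aust. Math. Soc.} \textbf{109} (2020), 340--350.

\bibitem{PS}
C.~Parker and J.~Saunders, Squares of conjugacy classes and a variant on the Baer--Suzuki Theorem, arXiv preprint, October 2022.

\end{thebibliography}

\end{document}
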